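# Capacity preservers with a Gaussian correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gurvits and Leake bounded how much a stability preserver can decrease the capacity of a real stable polynomial. Under the same hypotheses, we multiply their bound by an explicit factor Γ ≥ 1, determined by the Hessians of the two capacity programs. The factor can be superexponential in the number n of variables, and it is unbounded for fixed n. In the unbounded-degree case the new bound is within 87ⁿ of the truth for every operator and every input. We also treat Lorentzian inputs. Finally, we determine the coefficients of stable polynomials and the number of contingency tables within a factor Cⁿ, independently of degrees and margins.

## 1. Background and results

All polynomials and power series have nonnegative coefficients, and all operators preserve this property. "Stable" means real stable, and LP₊ is the class of locally uniform limits of stable polynomials. We write Newt(F) for the convex hull of the support of F, and
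$$\operatorname{Cap}_a(F)=\inf_{x>0}F(x)/x^a,\qquad v(A)=\sum_{i\in A}v_i,\qquad 0^0=1 .$$

### 1.1 What was known

Let T be a linear operator on polynomials in n variables. There are two settings.

* **Bounded degree.** Inputs have degree at most λᵢ ≥ 1 in xᵢ. Put
$$S(z,x)=T[(1+xz)^\lambda],\qquad c(\alpha)=\frac{\alpha^\alpha(\lambda-\alpha)^{\lambda-\alpha}}{\lambda^\lambda},\qquad V_i=\alpha_i\Big(1-\frac{\alpha_i}{\lambda_i}\Big).$$
* **Unbounded degree.** Put
$$S(z,x)=T[e^{x\cdot z}],\qquad c(\alpha)=\alpha^\alpha e^{-\sum\alpha_i},\qquad V_i=\alpha_i .$$

**Hypothesis (H).** The input p is stable. For each x > 0, the function S(·,x) is stable (bounded case) or in LP₊ (unbounded case).

The main theorem of Gurvits and Leake [GL], building on Anari and Oveis Gharan [AO], states that under (H)
$$\operatorname{Cap}_\beta(Tp)\ \ge\ B(\alpha):=c(\alpha)\operatorname{Cap}_\alpha(p)\operatorname{Cap}_{(\alpha,\beta)}(S).\tag{1}$$
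Call α *admissible* if α ∈ Newt(p) and (α,β) ∈ Newt(S). For other α, the product of the two capacities is zero.

The constant in (1) is optimal for the worst input p, and I know of no later strengthening of (1) in this generality. Its multiaffine case is still the tool used in recent work such as [An]. The closest related results are these.

* Anari, Oveis Gharan and Vinzant [AOV] proved a multiaffine analogue for completely log-concave polynomials, with constant $(\alpha/e^2)^\alpha$.
* When T extracts a coefficient, there are bounds for stable polynomials [G] and for denormalized Lorentzian polynomials [BLP]. These were recently extended to Laurent series [LM] and applied to Kostka numbers [LZ].

The constants in these inequalities depend only on exponents, degrees and supports. The gap between bound and truth can grow with the degrees.

### 1.2 The improved theorem

For a ∈ Newt(F), take the face of Newt(F) that contains a in its relative interior. The *Gibbs law* of (F,a) is the probability law on this face that has the form ν(μ) ∝ F_μ t^μ and has mean a (see §2.1). When the infimum defining Capₐ(F) is attained, the covariance of this law is the Hessian of h ↦ log F(eʰ) at the optimum.

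Let X have the Gibbs law of (p,α), and let (Y,Y′) have the Gibbs law of (S,(α,β)). Put
$$\Sigma=\operatorname{Cov}X+\operatorname{Cov}Y,\qquad \sigma_A^2=\mathbf 1_A^{\mathsf T}\Sigma\,\mathbf 1_A .$$

A *laminar basis* of I ⊆ [n] is a family 𝓛 of |I| subsets of I, any two nested or disjoint, whose indicator vectors are linearly independent. The singletons are one example. Define
$$\Gamma(I,\mathcal L)=\prod_{i\in I}V_i^{1/2}\prod_{A\in\mathcal L}\Big(e\big(\sigma_A^2+\tfrac1{12}\big)\Big)^{-1/2},\qquad \Gamma(\alpha)=\max_{I,\mathcal L}\Gamma(I,\mathcal L).$$
The choice I = ∅ shows that Γ(α) ≥ 1. For a square matrix L, write $L^+=L+\frac1{12}\mathrm{Id}$.

**Theorem 1.** Assume (H), in either setting. For every admissible α,
$$\operatorname{Cap}_\beta(Tp)\ \ge\ \Gamma(\alpha)\,B(\alpha).$$
Moreover, for every I ⊆ [n], with Σ_I the principal submatrix,
$$\Gamma(\alpha)^2\ \ge\ \frac{\prod_{i\in I}V_i}{(2e)^{|I|}\det\Sigma_I^+}.\tag{2}$$

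In the unbounded setting, Γ accounts for the whole loss in (1), up to a constant per variable.

**Theorem 2.** Assume (H) in the unbounded setting. For every admissible α,
$$\Gamma(\alpha)B(\alpha)\ \le\ \inf_{w>0}\frac{\operatorname{Cap}_\beta(T[p(wx)])}{w^\alpha}\ \le\ 87^n\,\Gamma(\alpha)B(\alpha).\tag{3}$$
Taking suprema over admissible α,
$$\sup_\alpha\Gamma(\alpha)B(\alpha)\ \le\ \operatorname{Cap}_\beta(Tp)\ \le\ 87^n\sup_\alpha\Gamma(\alpha)B(\alpha).\tag{4}$$

The method also applies to the operators that Brändén and Huh [BH] showed to preserve Lorentzian polynomials.

**Theorem 3.** In the bounded setting, replace (H) by the assumption that p and $T[(x+u)^\lambda]$ are Lorentzian. Then for every admissible α and all I, 𝓛,
$$\operatorname{Cap}_\beta(Tp)\ \ge\ 2^{-\sum_{j\notin I}V_j}\,\Gamma(I,\mathcal L)\,B(\alpha).$$

For λ = (1,…,1) and I = ∅, the constant multiplying the two capacities is at least $(\alpha/2e)^\alpha$. The corresponding constant in [AOV] is $(\alpha/e^2)^\alpha$.

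**Theorem 4.** Let F be a stable polynomial in n variables and let m ∈ ℤⁿ ∩ Newt(F). Let L be the covariance of the Gibbs law of (F,m). Then
$$6^{-n}\ \le\ \frac{F_m\sqrt{\det L^+}}{\operatorname{Cap}_m(F)}\ \le\ (4/3)^n .$$

Theorem 5 in §6 is the analogous result for integer flows and contingency tables.

**Example.** Let n = 2k, let M ≥ 1 be an integer, and put ε = 1/(nM). Take
$$p=\prod_{i=1}^k\Big(x_{2i-1}+x_{2i}+\varepsilon\sum_jx_j\Big)^{2M}.$$
Let T extract the coefficient at α = (M,…,M), in the unbounded setting.

The polynomial p has the same support as $(\sum_jx_j)^{nM}$, for which the ratio of the two sides of (1) is $(nM)!\,(e/nM)^{nM}\le e\sqrt{nM}$. So no inequality whose constant depends only on degrees or supports can improve (1) for p by more than $e\sqrt{nM}$.

Here Y is constant. By symmetry, X has generating function p/p(**1**), so it is a sum of independent random coordinate vectors. Hence σ²_A ≤ M for A = {2i}, and σ²_A ≤ 2 for A = {2i−1,2i}. These sets form a laminar basis, so Theorem 1 improves (1) by
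$$\Gamma\ge (M/25)^{n/4}.$$

**Scope.** The gain can equal 1, as it must on the extremal inputs for (1). I claim no improvement of Csikvári's matching bound, and I do not settle Gurvits's conjecture on homogeneous inner products stated at the end of [GL]. The constants 87, 6 and 4/3 are not optimized.

The main new step is Lemma 3, which relaxes a whole laminar family of linear constraints. Lemma 4 then turns the resulting product of variances into a determinant.

## 2. Preliminaries

### 2.1 Entropy and Gibbs laws

We use the standard entropy dual of capacity (see, for example, [SV]). For a law ν on the support of F, put
$$\mathcal E(F,\nu)=\sum_\mu\nu(\mu)\log\frac{F_\mu}{\nu(\mu)} .$$
For positive weights w, Jensen's inequality gives
$$\log\sum_\mu F_\mu w(\mu)\ \ge\ \mathcal E(F,\nu)+\mathbb E_\nu\log w.\tag{5}$$
In particular, log Capₐ(F) ≥ 𝓔(F,ν) whenever ν has mean a.

Let F be entire and let a ∈ Newt(F). Call $F(sx)/s^a$, with s > 0, a *rescaling* of F. It has the same a-capacity as F.

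Suppose a is not in the relative interior of Newt(F). Rescaling along the normal of a supporting hyperplane at a gives a locally uniform limit, which retains exactly the terms on that hyperplane. After finitely many such steps we reach the part G of F on the face that contains a in its relative interior.

The convex function log G(eʰ) − a·h is coercive on the direction space of that face, so it has a minimizer h. With t = eʰ, the law ν with generating function G(tx)/G(t) has mean a. This is the Gibbs law, and it is unique by strict convexity on that space. Since
$$\operatorname{Cap}_a(F)\le G(t)/t^a=e^{\mathcal E(F,\nu)}\le \operatorname{Cap}_a(F),$$
we obtain the first two of the following facts.

* **(G1)** 𝓔(F,ν) = log Capₐ(F).
* **(G2)** Capₐ(F) times the generating function of ν is an iterated limit of rescalings of F.
* **(G3)** There are finitely supported laws with mean a whose covariances and values of 𝓔 converge to those of ν.

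For (G3), truncate ν to a large box. Then restore the total mass and the mean by o(1) changes on a fixed finite subset of the support that affinely spans it.

Under (H), fact (G2) and Hurwitz's theorem show that X and Y have generating functions in LP₊.

### 2.2 Closure properties

Stability is preserved by products, positive scalings, identification of variables, extraction of a coefficient in one variable, substitution of positive numbers, inversion $q\mapsto u^\lambda q(1/u)$, and polarization (see [BB] and [GL, §2]). For nonnegative coefficients it is also preserved by homogenization [BBL, Theorem 4.5]. Polarization preserves Lorentzian polynomials [BH, §3.1].

A homogeneous F is *denormalized Lorentzian* if $N(F)=\sum F_\mu x^\mu/\mu!$ is Lorentzian. Let 𝒟 be the class of polynomials whose homogenization is denormalized Lorentzian, together with 0. Multiplying by a power of a variable, or dividing out such a factor, does not affect membership. We use the following facts.

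* **(D1)** 𝒟 contains all Lorentzian polynomials [BH, Corollary 3.7], and hence all stable polynomials.
* **(D2)** 𝒟 is closed under products [BH, Corollary 3.8], and under positive scalings and identification of variables [BLP, Lemma 4.8]. It is therefore closed under substitution of positive numbers.
* **(D3)** A form $\sum f_kx^ky^{d-k}$ is in 𝒟 exactly when (f_k) is log-concave [BH, Example 2.26]. Throughout, "log-concave" includes having no internal zeros.
* **(D4)** 𝒟 is closed under F_μ ↦ w(μᵢ)F_μ for any log-concave sequence w.

To see (D4), note that this operator commutes with N. Its symbol is
$$\sum_k\binom dkw(k)x_i^ku_i^{d-k}\prod_{j\ne i}(x_j+u_j)^d,$$
which is Lorentzian. An operator with Lorentzian symbol preserves Lorentzian polynomials [BH, Theorem 3.2].

### 2.3 Estimates for stable laws

Call a symmetric n × n matrix L *Laplacian* if its off-diagonal entries are nonpositive and its row sums are nonnegative. Equivalently, there are weights $w_{uv}\ge0$ such that, with h₀ = 0,
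$$\|h\|_L^2:=h^*Lh=\sum_{0\le u<v\le n}w_{uv}|h_u-h_v|^2 .$$
Sums and principal submatrices of Laplacian matrices are Laplacian.

Inequality (7) below is of Szász type. The idea of deriving such inequalities from determinantal representations is due to Knese [K].

**Lemma 1.** Let f ∈ LP₊ be the generating function of a law with mean α and covariance L. Then L is Laplacian and L ⪯ diag(α). For all z ∈ ℂⁿ,
$$|f(z)|\le\exp\sum_j\alpha_j(|z_j|-1),\tag{6}$$
$$|f(z)|^2\le\exp\Big(\sum_j\alpha_j(|z_j|^2-1)-\|z-\mathbf 1\|_L^2\Big).\tag{7}$$

*Proof.* All claims pass to locally uniform limits, so assume f is a polynomial. Its homogenization is stable. Distinct coordinates of a stable law have nonpositive covariance, by polarization and the Rayleigh inequality [BBL]. The i-th row sum of L is minus the covariance of coordinate i with the homogenizing coordinate. So L is Laplacian.

Write z = **1** + a + ib with a, b real. The homogenization of f is hyperbolic with respect to the all-ones vector. Thus f(**1** + sa + tb) has only real zeros on each real line through the origin of the (s,t)-plane, and equals 1 at the origin. By the Helton–Vinnikov theorem [HV, LPR], such a polynomial equals det(Id + sM₁ + tM₂) for some real symmetric M₁, M₂.

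Let H = diag(α) − L, which is −∇² log f(**1**). Comparing Taylor expansions of the logarithms gives
$$\operatorname{tr}M_1=\alpha\cdot a,\qquad \operatorname{tr}M_1^2=a^{\mathsf T}Ha,\qquad \operatorname{tr}M_2^2=b^{\mathsf T}Hb .$$
In particular H ⪰ 0. For M = Id + M₁ + iM₂,
$$|\det M|^2\le\exp\operatorname{tr}(M^*M-\mathrm{Id})=\exp\big(2\alpha\cdot a+a^{\mathsf T}Ha+b^{\mathsf T}Hb\big),$$
which is (7).

For (6), it suffices to take z ≥ 0. Then det(Id + sM₁) > 0 for 0 ≤ s < 1. Hence Id + M₁ ⪰ 0, and its determinant is at most $e^{\operatorname{tr}M_1}$. ∎

**Lemma 2.** If L is Laplacian and t > 0, then
$$\int_{[-\pi,\pi]^n}e^{-t\|e^{i\theta}-\mathbf 1\|_L^2}\frac{d\theta}{(2\pi)^n}\ \le\ \frac{\big(e^{t/12}\sqrt{\pi/(4t)}\big)^n}{\sqrt{\det L^+}} .$$

*Proof.* Put u_j = |θ_j|/π and θ₀ = u₀ = 0. Then $|e^{i\theta_j}-e^{i\theta_l}|\ge2|u_j-u_l|$. So the integral is at most
$$\int_{[0,1]^n}e^{-4t\,u^{\mathsf T}Lu}\,du\ \le\ e^{tn/12}\int_{\mathbb R^n}e^{-4t\left(u^{\mathsf T}Lu+\frac1{12}|u-\frac12\mathbf 1|^2\right)}du .$$
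The bracket in the last exponent is nonnegative and has quadratic part L⁺. Completing the square gives the claim. ∎

## 3. Relaxing a laminar family of constraints

**Lemma 3.** Let F ∈ 𝒟 have variables indexed by I, let m ∈ ℤ^I, and let 𝓛 be a laminar basis of I. For each A ∈ 𝓛, let ρ_A be a positive log-concave probability mass function on ℤ. Then
$$F_m\ \ge\ \inf_{t>0}\ \sum_\mu F_\mu\,t^{\mu-m}\prod_{A\in\mathcal L}\rho_A\big(\mu(A)-m(A)\big).$$

*Proof.* For log-concave sequences w_A, put
$$\Phi(w)=\sum_\mu F_\mu\prod_{A\in\mathcal L}w_A\big(\mu(A)-m(A)\big).$$
If every w_A is the indicator of {0}, then Φ(w) = F_m, by linear independence.

We replace these indicators one at a time by sequences $\rho_A(k)s_A^k$ with s_A > 0. We will show that each replacement can be made so that Φ increases by at most any prescribed ε > 0. This proves the lemma, with $t_i=\prod_{A\ni i}s_A$.

Fix A and the current weights w_R for R ≠ A. Write Φ = ∑_k f_k w_A(k), where
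$$f_k=\sum_{\mu:\ \mu(A)-m(A)=k}F_\mu\prod_{R\ne A}w_R\big(\mu(R)-m(R)\big).$$

*Claim: the sequence (f_k) is log-concave.*

Homogenize F to degree d with a variable x₀, and take complements in I ∪ {0}. Since μ(R) = d − μ(Rᶜ), a log-concave weight on μ(R) is also a log-concave weight on μ(Rᶜ). In 𝓛∖{A}, replace each R ⊋ A by Rᶜ.

The new family is laminar. Indeed, the complemented sets form a chain. Any other member is contained in R or disjoint from R, and so is disjoint from Rᶜ or contained in it. Also, every member of the new family lies inside A or inside Aᶜ.

Process the members in order of increasing size. For each one, identify all its variables and apply its weight to the exponent of the resulting variable. By laminarity, that exponent is exactly the sum of the original exponents over the member. At the end, identify all variables in A, and all variables in Aᶜ. By (D2) and (D4), the result is a bivariate form in 𝒟. Its coefficients are the f_k, so (D3) proves the claim.

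If f₀ > 0, a supporting line to log f at 0 gives s > 0 with f_k sᵏ ≤ f₀ for all k. Then ∑ f_k ρ_A(k)sᵏ ≤ f₀. If f₀ = 0, the finite support of f lies on one side of 0, and the same sum tends to 0 as s → 0 or as s → ∞. In both cases the required replacement exists. ∎

We will use rounded Gaussians for ρ_A. Let K be an integer random variable with mean 0 and variance v, and put v′ = v + 1/12. Let ρ(k) be the mass that N(0,v′) gives to [k − ½, k + ½]. This sequence is log-concave, being the restriction to ℤ of a convolution of log-concave functions. By Jensen's inequality,
$$\log\rho(k)\ge-\tfrac12\log(2\pi v')-\frac{k^2+1/12}{2v'} .$$
Therefore
$$\mathbb E\log\rho(K)\ \ge\ -\tfrac12\log\Big(2\pi e\big(v+\tfrac1{12}\big)\Big).\tag{8}$$

**Lemma 4.** Let L be a positive definite Laplacian k × k matrix. There is a laminar basis 𝓛 of [k] with
$$\prod_{A\in\mathcal L}\mathbf 1_A^{\mathsf T}L\,\mathbf 1_A\ \le\ 2^k\det L .$$

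*Proof.* We use induction on k, the case k = 0 being trivial. Put e₀ = 0 and
$$R_{uv}=(e_v-e_u)^{\mathsf T}L^{-1}(e_v-e_u).$$
Then $\sum_{u<v}w_{uv}R_{uv}=\operatorname{tr}(L^{-1}L)=k$, which is Foster's identity. So some v ∈ [k] has $\sum_uw_{uv}R_{uv}\le2$. Since $\sum_uw_{uv}=L_{vv}$, some u ∈ {0,…,k}∖{v} has $L_{vv}R_{uv}\le2$.

Restrict the quadratic form L to the hyperplane h_v = h_u, using coordinates $(h_j)_{j\ne v}$. The resulting matrix L′ is positive definite and Laplacian. Replacing the coordinate h_v by h_v − h_u is a change of variables of determinant 1. Cramer's rule therefore gives det L′ = R_{uv} det L.

Take the laminar basis for L′ given by induction. Add v to every member containing u, and then add the new member {v}. The family is laminar. Its indicator vectors are independent, because all except e_v are orthogonal to e_v − e_u. Its product is at most
$$L_{vv}\,2^{k-1}\det L'\le2^k\det L .\qquad∎$$

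For any Laplacian k × k matrix L, we may apply Lemma 4 to L⁺. This gives a laminar basis with
$$\prod_{A\in\mathcal L}\Big(\mathbf 1_A^{\mathsf T}L\,\mathbf 1_A+\tfrac1{12}\Big)\ \le\ 2^k\det L^+.\tag{9}$$

**Proof of Theorem 4.** Let F ∈ 𝒟, and let ν be any law on its support with integer mean m and Laplacian covariance L. Combining Lemma 3 with (5), (8) and (9) gives
$$F_m\ \ge\ (4\pi e)^{-n/2}\,\frac{e^{\mathcal E(F,\nu)}}{\sqrt{\det L^+}}.\tag{10}$$
For stable F, the Gibbs law has Laplacian covariance by Lemma 1. The lower bound follows from (G1) and $\sqrt{4\pi e}<6$.

For the upper bound, let f be the generating function of the Gibbs law. Then $F_m/\operatorname{Cap}_m(F)=f_m$, and f_m is at most the mean of |f| on the unit torus. Apply (7) and Lemma 2 with t = ½, and note that $e^{1/24}\sqrt{\pi/2}<4/3$. ∎

For Eulerian orientations, a Fourier upper bound of this kind appears in [IMZ].

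## 4. Proofs of Theorems 1 and 3

For p, q of degree at most λ, put
$$\langle p,q\rangle^\lambda=\sum_\mu\binom\lambda\mu^{-1}p_\mu q_\mu,\qquad q^*(u)=u^\lambda q(1/u).$$
The next lemma, and its use on one pair of variables at a time, come from [AO]. The Lorentzian variant with a factor 2 follows the approach of [AOV].

**Lemma 5.** Let $g_{00},g_{01},g_{10},g_{11}\ge0$ satisfy $g_{01}g_{10}\le g_{00}g_{11}$. Let a ∈ [0,1] and $\kappa(a)=a^a(1-a)^{1-a}$. Then
$$g_{00}+g_{11}\ \ge\ \kappa(a)\inf_{y,y'>0}\sum_{\xi,\eta\in\{0,1\}}g_{\xi\eta}\,y^{\xi-a}\,y'^{\,\eta-a}.$$

*Proof.* The right side increases with each coefficient. By adding ε and taking a limit, we may assume g₀₀, g₁₁ > 0. We may then increase g₀₁ and g₁₀ until g₀₁g₁₀ = g₀₀g₁₁. The sum now factors, and its infimum is $g_{00}^{1-a}g_{11}^a/\kappa(a)^2$. Weighted AM–GM gives $g_{00}+g_{11}\ge g_{00}^{1-a}g_{11}^a/\kappa(a)$. ∎

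**Proposition 6.** Assume one of the following.

1. The polynomials p and q are stable. Put δ = 1.
2. The polynomial p is Lorentzian, and q\* arises from a Lorentzian polynomial by substituting positive numbers for some variables. Put δ = 1/√2.

Let X ∼ ν and Y ∼ ν′ be independent, lie in the supports of p and q respectively, and both have mean α. Put σ²_A = Var X(A) + Var Y(A), and use these numbers to define Γ(I,𝓛). Then
$$\langle p,q\rangle^\lambda\ \ge\ c(\alpha)\,e^{\mathcal E(p,\nu)+\mathcal E(q,\nu')}\ \delta^{\,2\sum_{j\notin I}V_j}\ \Gamma(I,\mathcal L).$$

*Proof.* We may assume Vᵢ > 0 for all i ∈ I, since otherwise the right side is zero. Write c(α) = ∏ cᵢ, with one factor for each variable.

*Step 1: polarize outside I.* In p(x)q\*(u), polarize x_j and u_j for each j ∉ I. This introduces variables $x_{jk},u_{jk}$ for 1 ≤ k ≤ λ_j. Call the result F. It lies in 𝒟, and it is stable in case 1.

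Index the monomials of F by ω = (μ,μ′,ξ,η), as follows.

* For i ∈ I, the exponents of xᵢ and uᵢ are μᵢ and λᵢ − μ′ᵢ.
* For j ∉ I, the exponents of $x_{jk}$ and $u_{jk}$ are $\xi_{jk}$ and $1-\eta_{jk}$. We put $\mu_j=\sum_k\xi_{jk}$ and $\mu'_j=\sum_k\eta_{jk}$.

Then
$$F_\omega=p_\mu q_{\mu'}\prod_{j\notin I}\binom{\lambda_j}{\mu_j}^{-1}\binom{\lambda_j}{\mu'_j}^{-1},$$
$$\langle p,q\rangle^\lambda=\sum_\omega F_\omega\prod_{i\in I}\binom{\lambda_i}{\mu_i}^{-1}\mathbb 1[\mu_i=\mu'_i]\ \prod_{j,k}\mathbb 1[\xi_{jk}=\eta_{jk}] .$$

*Step 2: bound the binomial coefficients in I.* Extend factorials to real arguments by the gamma function. We have $x!=\sqrt{2\pi x}\,(x/e)^xe^{r(x)}$ with r positive and decreasing. Hence $\binom{\lambda_i}{\alpha_i}^{-1}\ge c_i\sqrt{2\pi V_i}$.

The function $k\mapsto\log\binom{\lambda_i}{k}$ is concave on [0,λᵢ]. Its tangent at αᵢ gives sᵢ > 0 with
$$\binom{\lambda_i}{k}^{-1}\ \ge\ c_i\sqrt{2\pi V_i}\ s_i^{\,k-\alpha_i}\qquad(0\le k\le\lambda_i).$$
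Thus $\langle p,q\rangle^\lambda\ge\Phi\prod_{i\in I}c_i\sqrt{2\pi V_i}$, where
$$\Phi=\sum_\omega F_\omega\prod_{i\in I}s_i^{\mu_i-\alpha_i}\,\mathbb 1[\mu_i=\mu_i']\ \prod_{j,k}\mathbb 1[\xi_{jk}=\eta_{jk}] .$$

*Step 3: relax the constraints outside I.* Let a_j = α_j/λ_j. We replace the indicators $\mathbb 1[\xi_{jk}=\eta_{jk}]$, one at a time, by weights
$$\gamma_{jk}(\xi,\eta)=\kappa(a_j)\,y^{\xi-a_j}\,y'^{\,\eta-a_j}\,\delta^{\mathbb 1[\xi\ne\eta]},$$
where y, y′ > 0 depend on (j,k).

Summing out a pair of variables against an indicator means identifying them and extracting a coefficient. This also holds for the pairs (xᵢ,uᵢ) with i ∈ I, after scaling xᵢ by sᵢ. Summing against $\gamma_{jk}$ means, up to a constant, scaling the two variables, identifying them, applying the log-concave weight (δ,1,δ), and substituting 1. These operations preserve 𝒟, and they preserve stability when δ = 1.

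Sum out all pairs except the current one. What remains is a polynomial
$$G_{01}+G_{11}x+G_{00}u+G_{10}xu,$$
and the current value of the full sum is G₀₀ + G₁₁.

In case 1, stability gives G₀₁G₁₀ ≤ G₀₀G₁₁. In case 2, the Hessian of the normalized homogenization is
$$\begin{pmatrix}G_{01}&G_{11}&G_{00}\\G_{11}&0&G_{10}\\G_{00}&G_{10}&0\end{pmatrix}.$$
It has nonnegative entries and at most one positive eigenvalue. So its determinant, G₁₀(2G₀₀G₁₁ − G₀₁G₁₀), is nonnegative.

In both cases (δG₀₁)(δG₁₀) ≤ G₀₀G₁₁. By Lemma 5, we can choose y, y′ so that the replacement increases the sum by an arbitrarily small amount at most.

*Step 4: relax the constraints in I.* Sum out all pairs (j,k) against their new weights. For i ∈ I, scale xᵢ by sᵢ and then identify xᵢ with uᵢ. Up to the constant $\prod s_i^{-\alpha_i}$, the current sum is the coefficient at $(\lambda_i)_{i\in I}$ of the resulting polynomial in 𝒟.

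Apply Lemma 3, taking ρ_A to be the rounded Gaussian for v = σ²_A. For every ε > 0, we obtain weights $\gamma_{jk}$ and numbers tᵢ > 0 such that
$$\Phi+\varepsilon\ \ge\ \sum_\omega F_\omega\prod_{i\in I}s_i^{\mu_i-\alpha_i}t_i^{\mu_i-\mu_i'}\prod_{A\in\mathcal L}\rho_A\big(\mu(A)-\mu'(A)\big)\prod_{j,k}\gamma_{jk}(\xi_{jk},\eta_{jk}).$$

*Step 5: apply Jensen's inequality.* Use (5) with the following law of ω. Set μ = X and μ′ = Y. Given these, let all the vectors $\xi_{j\cdot}$ and $\eta_{j\cdot}$ be independent and uniform among 0/1 vectors with the required sums.

The binomial coefficients cancel, so this law has 𝓔 = 𝓔(p,ν) + 𝓔(q,ν′). For each (j,k), the variables $\xi_{jk}$ and $\eta_{jk}$ are independent Bernoulli(a_j). The exponents of all the parameters s, t, y, y′ therefore have mean zero. Using (8),
$$\Phi+\varepsilon\ \ge\ e^{\mathcal E(p,\nu)+\mathcal E(q,\nu')}\prod_{A\in\mathcal L}\Big(2\pi e\big(\sigma_A^2+\tfrac1{12}\big)\Big)^{-1/2}\prod_{j\notin I}\Big(\kappa(a_j)\,\delta^{2a_j(1-a_j)}\Big)^{\lambda_j}.$$
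Now $\kappa(a_j)^{\lambda_j}=c_j$, $\lambda_ja_j(1-a_j)=V_j$ and |𝓛| = |I|. Let ε → 0 and combine with Step 2. ∎

**The unbounded inner product.** Case 1 also holds for
$$\langle p,q\rangle^\infty=\sum_\mu\mu!\,p_\mu q_\mu,$$
where q ∈ LP₊, the law ν′ is finitely supported, and c and V are those of the unbounded setting.

To see this, take λ = (N,…,N) with N large. The Jensen polynomial $q^{[N]}=\sum_{\mu\le\lambda}\binom\lambda\mu\mu!\,q_\mu z^\mu$ is stable ([BB, Theorem 5.1], see also [GL, §4.2]). It satisfies $\langle p,q^{[N]}\rangle^\lambda=\langle p,q\rangle^\infty$. As N → ∞,
$$\mathcal E(q^{[N]},\nu')=\mathcal E(q,\nu')+\Big(\sum_i\alpha_i\Big)\log N+o(1),$$
$$N^{\sum\alpha_i}\,\frac{\alpha^\alpha(\lambda-\alpha)^{\lambda-\alpha}}{\lambda^\lambda}\to\alpha^\alpha e^{-\sum\alpha_i},\qquad \alpha_i(1-\alpha_i/N)\to\alpha_i .$$
So the inequality passes to the limit.

**Proof of Theorems 1 and 3.** Fix x > 0 and put q = S(·,x). By the definition of S, we have (Tp)(x) = ⟨p,q⟩ in the relevant inner product. Under (H), case 1 of Proposition 6 applies. In Theorem 3, q\*(u) is $T[(x+u)^\lambda]$ evaluated at x, so case 2 applies.

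Let (Y,Y′) have a finitely supported law π on the support of S, with mean (α,β). Let ν′ be the law of Y. Applying (5) conditionally on Y gives
$$\mathcal E(q,\nu')\ \ge\ \mathcal E(S,\pi)+\beta\cdot\log x .$$
Apply Proposition 6 with ν the Gibbs law of (p,α). Let π tend to the Gibbs law of (S,(α,β)) as in (G3). By (G1),
$$\frac{(Tp)(x)}{x^\beta}\ \ge\ \delta^{\,2\sum_{j\notin I}V_j}\,\Gamma(I,\mathcal L)\,B(\alpha).$$
Taking the infimum over x proves both capacity inequalities.

Under (H), the matrix Σ_I is Laplacian by Lemma 1. So (9) gives (2). ∎

## 5. Proof of Theorem 2

Replacing p by p(wx) multiplies Cap_α(p) by w^α and leaves its Gibbs law unchanged. The lower bounds in (3) and (4) therefore follow from Theorem 1.

Consider the polynomial
$$Z(w,x)=T[p(wx)]=\sum_{\mu,\ell}\mu!\,p_\mu S_{\mu\ell}\,w^\mu x^\ell .$$
The middle term of (3) is $\operatorname{Cap}_{(\alpha,\beta)}(Z)$.

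*Reduction to an integral.* Rescaling p or S does not change this capacity. Passing to a limit of rescalings cannot decrease it, because capacity is an infimum of linear functions of the finitely many coefficients of Z. By (G2), it therefore suffices to bound it after replacing p and S by their capacities times the generating functions of their Gibbs laws.

Let f and g be the generating functions of X and Y. Discard the coordinates with α_j = 0, since X_j = Y_j = 0 there. Evaluating at w_j = 1/α_j and x = **1** gives
$$\operatorname{Cap}_{(\alpha,\beta)}(Z)\le B(\alpha)\,Q,\qquad Q=e^{\sum\alpha_j}\sum_\mu\mu!\,\alpha^{-\mu}f_\mu g_\mu .$$
By orthogonality of monomials,
$$Q=\int_{\mathbb C^n}f(z)\,g(\bar z)\,e^{-\sum_j\alpha_j(|z_j|^2-1)}\prod_j\frac{\alpha_j\,d^2z_j}{\pi}.$$
Inequality (6) justifies termwise integration.

*Bounding the integrand.* Write $z_j=r_je^{i\theta_j}$ and $U=\sum_j\alpha_j(r_j-1)^2$. Define Ψ by
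$$e^{-\Psi}=|f(z)g(\bar z)|\,e^{-\sum_j\alpha_j(r_j^2-1)} .$$
Inequality (6) gives Ψ ≥ U, and (7) gives $\Psi\ge\frac12\|z-\mathbf 1\|_\Sigma^2$. Since Σ ⪯ 2 diag(α),
$$\|e^{i\theta}-\mathbf 1\|_\Sigma\ \le\ \|z-\mathbf 1\|_\Sigma+\sqrt{2U}\ \le\ 2\sqrt{2\Psi}.$$
Hence
$$\Psi\ \ge\ \tfrac12U+\tfrac1{16}\|e^{i\theta}-\mathbf 1\|_\Sigma^2 .$$

The radial and angular integrals now separate. Each radial integral satisfies
$$\int_0^\infty2\alpha_jr\,e^{-\alpha_j(r-1)^2/2}\,dr\ \le\ 2+2\sqrt{2\pi\alpha_j}\ \le\ 7.02\max(1,\sqrt{\alpha_j}).$$
By Lemma 2 with t = 1/16, the angular integral is at most $3.57^n(\det\Sigma^+)^{-1/2}$.

Put I = {j : α_j ≥ 1}. The Schur complement of Σ_I⁺ in Σ⁺ is at least Id/12, so
$$\det\Sigma^+\ge12^{-(n-|I|)}\det\Sigma_I^+ .$$
Using (2) and 2e < 12, we get
$$Q\ \le\ \big(7.02\cdot3.57\cdot\sqrt{12}\big)^n\,\Gamma(\alpha)\ \le\ 87^n\,\Gamma(\alpha).$$
This proves (3).

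*Proof of (4).* We may assume β ∈ Newt(Tp), since otherwise Cap_β(Tp) = 0. Draw ℓ from the Gibbs law of (Tp,β). Then draw μ with probability proportional to $Z_{\mu\ell}$, and put α = 𝔼μ.

This α is admissible. Since Z(**1**,x) = Tp, the joint law has 𝓔(Z,·) = log Cap_β(Tp). By (5),
$$\operatorname{Cap}_\beta(Tp)\le\operatorname{Cap}_{(\alpha,\beta)}(Z),$$
and (3) finishes the proof. ∎

**Remark.** The upper bound in (4) does not extend to the bounded setting. Take p = (x₁+x₂)ᵈ, λ = (d,d) and $T=\langle\cdot,p\rangle^\lambda$. Then Tp = d + 1, while B(α) = 1 and Γ(α) = O(√d) for all admissible α.

## 6. Integer flows and contingency tables

Let G be an acyclic directed multigraph on {0,…,n}. Let 𝒩 ≥ 1 be the number of nonnegative integer flows with a prescribed net flow b. Contingency tables with r rows and s columns are the complete bipartite case, with n = r + s − 1.

Let y maximize
$$h(y)=\sum_e\big[(1+y_e)\log(1+y_e)-y_e\log y_e\big]$$
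over nonnegative real flows with net flow b. Let L be the Laplacian matrix with edge weights w_e = y_e(1 + y_e).

**Theorem 5.**
$$6^{-n}\ \le\ \mathcal N\,e^{-h(y)}\sqrt{\det L^+}\ \le\ 2^n .$$

So a regularized form of the Barvinok–Hartigan Gaussian estimate [BaH] is correct up to $e^{O(n)}$ for all margins. In [BLP] and [LM], the ratio of the upper and lower bounds grows with the margins. An analogous estimate for volumes is due to Barvinok and Rudelson [BR].

*Proof.* The slope of h is infinite where a coordinate vanishes. So an edge with y_e = 0 carries no flow in any feasible solution, and we delete such edges. Let X_e be independent geometric variables on {0,1,…} with means y_e. Their variances are w_e, and their total entropy is h(y).

*Lower bound.* With x₀ = 1, the polynomial
$$F=\prod_{e=(u,v)}\ \sum_{k=0}^Kx_u^kx_v^{K-k}$$
lies in 𝒟. One of its coefficients, F_m, counts the flows with net flow b and all entries at most K.

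Choose independent variables X′_e in {0,…,K} with means y_e, whose variances and entropies tend to those of X_e as K → ∞. This is possible by truncation, as in (G3). The associated exponent vector M has mean m and Laplacian covariance. Writing H for entropy, its law satisfies
$$\mathcal E=H(M)+\mathbb E\log F_M\ \ge\ H(M)+H(X'\mid M)=H(X').$$
Apply (10) and let K → ∞.

*Upper bound.* The Lagrange conditions say that log(y_e/(1+y_e)) is a difference of vertex potentials. Thus, as in [BaH], every flow with net flow b has probability $e^{-h(y)}$. Let P be the largest probability of any single net flow under X. It suffices to prove $P\sqrt{\det L^+}\le2^n$. We use the dichotomy from Ball's work on cube sections [Ba] (see also [LPP]).

Join each nonzero vertex to 0 by an auxiliary edge of weight 1/12 that carries no flow. Then det L⁺ is the weighted number τ of spanning trees. Let π_e be the probability that e belongs to the weighted random spanning tree.

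If an original edge has π_e > ½, contract it and discard loops. The net flow and the other edge values determine X_e, and every value of X_e has probability at most $w_e^{-1/2}$. Hence
$$P(G)\le w_e^{-1/2}P(G/e),\qquad \tau(G)=\frac{w_e\,\tau(G/e)}{\pi_e}\le2w_e\,\tau(G/e).$$
So each contraction costs a factor at most √2 in P√τ. Repeat, recomputing the π_e, until every original edge has π_e ≤ ½. Let k be the number of non-root vertices that remain.

The characteristic function of X_e satisfies $|\phi_e(\theta)|^{-2}=1+w_e|e^{i\theta}-1|^2$. For s ≥ 2, Bernoulli's inequality gives
$$\int_{-\pi}^{\pi}|\phi_e|^s\frac{d\theta}{2\pi}\ \le\ \int_0^\infty\frac{du}{1+2sw_eu^2}\ \le\ \frac{1.12}{\sqrt{sw_e}} .$$

By Fourier inversion, P is at most the mean over the torus of $\prod_e|\phi_e(\theta_u-\theta_v)|$, with θ₀ = 0. This product is the geometric mean, over the random tree, of the product of $|\phi_e|^{1/\pi_e}$ over the original edges of that tree. Angle differences along a tree are independent and uniform. Hölder's inequality and ∑π_e = k therefore give
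$$P\ \le\ 1.12^k\prod_{e\text{ original}}(\pi_e/w_e)^{\pi_e/2}.$$

By subadditivity of entropy and −(1−t)log(1−t) ≤ t,
$$\log\tau=\sum_e\pi_e\log w_e+H(\text{tree})\ \le\ k+\sum_e\pi_e\log(w_e/\pi_e).$$
There are at most n auxiliary edges, and each contributes at most 1/(12e) to the last sum. Thus
$$P\sqrt\tau\le(1.12\sqrt e)^k\,e^{n/(24e)} .$$
Including the n − k contractions, the total is at most $(1.12\sqrt e\cdot e^{1/(24e)})^n\le2^n$. ∎
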